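# Lower bounds on charged heavy vector boson signals at the Large Hadron Collider

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive lower bounds on the Large Hadron Collider (LHC) signals of charged heavy vector bosons in $SU(N)$ technicolor that hold for every resonance spectrum. They apply at leading order in $1/N$ and rest on current algebra and Regge sum rules. Scaling from QCD, vector meson dominance and the KSRF relation are not used. With $M_N^2=24\pi^2v^2/N$, the $q\bar q'\to W_LZ_L$ rate below the lightest charged vector boson is at least $I_0^2(2\sqrt{\hat s}/M_N)$ times the standard model rate. A second inequality gives a minimum cross section for producing the resonances and an upper limit on the lightest mass. This limit grows only logarithmically with the oblique parameter $\hat W$, and we find the best possible coefficient of the logarithm. For $N=3$ and $\hat W\le10^{-4}$ the limit is 7.5 TeV.

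## I. INTRODUCTION

Strong dynamics behind electroweak symmetry breaking would change the rate for longitudinal gauge boson pairs at the LHC. Oh and Reno [1] studied $pp\to W^\pm Z^0$ with leptonic decays. They found that $10^5$ pb$^{-1}$ suffices for a $5\sigma$ charged technirho signal in minimal $SU(N)$ technicolor if $N\ge7$, and they extended the analysis to the BESS model [2]. Their technicolor result uses three inputs borrowed from QCD: the mass $2.04\sqrt{3/N}$ TeV, the KSRF width, and dominance of the form factor by one pole. If the spectrum differs from that of QCD, for example because other fields carry technicolor, none of these inputs need hold.

Direct searches now exclude a strongly coupled vector triplet benchmark below 4.5–4.8 TeV [3,4]. Franceschini et al. [5] have projected the sensitivity of the nonresonant $WZ$ tail. These limits are expressed in terms of couplings that are free parameters, so they do not say whether a given gauge theory must produce a signal.

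Dispersive methods constrain the couplings of large-$N$ theories [6]. The chiral anomaly has been bounded in terms of pion polarizabilities [7,8]. Cheung et al. [9] used it to bound pion self-couplings from below. Their result constrains the states exchanged in pion scattering, but not the current through which quarks produce them. The work closest to ours is that of Albert, Kosva and Rastelli [10], who include the current. With ultraviolet and lattice input, they obtain an upper bound on the charge radius and a lower bound on the rho mass. A guaranteed signal requires bounds in the opposite directions.

Here we obtain such bounds at finite energy. We find that the $W_LZ_L$ rate is enhanced by a calculable minimum at every energy below the first resonance. We also find that the resonances cannot all be heavy or weakly produced. In Section II we state our assumptions and derive the properties of the form factor that we need. Section III contains the bounds, and Section IV our conclusions.

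## II. DI-BOSON PRODUCTION

Consider a confining $SU(N)$ gauge theory with a fixed number of massless technifermions in the fundamental representation. One pair $Q=(U,D)$ is a weak doublet, and the Goldstone bosons $\pi$ have decay constant $v=246$ GeV. Standard model fermions have no direct coupling to the resonances. We work at leading order in $1/N$, in the weak coupling $g$ and in $M_W^2/\hat s$.

By the equivalence theorem [11], the $q\bar q'\to W_L^\pm Z_L^0$ amplitude is the standard model amplitude times the vector form factor $F(\hat s)$ of the Goldstone bosons. We write its once-subtracted dispersion relation as
$$
F(s)=1+\sum_V\eta_V\frac{s}{M_V^2-s},\qquad \eta_V^2=\frac{a_V}{4}\frac{F_V^2}{v^2}. \tag{2.1}
$$
The decay constant $F_V$ and the parameter $a_V$ are defined by
$$
\langle0|\bar Q\gamma^\mu\tfrac{\tau^a}{2}Q|V^b\rangle=\delta^{ab}F_VM_V\epsilon^\mu,\qquad
\Gamma(V^\pm\to W_L^\pm Z_L^0)=\frac{a_VM_V^3}{192\pi v^2}. \tag{2.2}
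$$
The technirho of Ref. [1] is a single term with $a_V=2$ and $\eta_V=1$. We allow any number of terms, with $\eta_V$ of either sign. The lowest mass with $\eta_V\ne0$ is denoted by $M_1$.

Besides Eq. (2.1), we make three standard assumptions.

1. Intermediate states are narrow mesons of positive norm, and there are no mesons with exotic flavor [12].
2. The vector and axial currents obey the Fubini–Dashen–Gell-Mann sum rules [13], given in Eq. (2.4).
3. Amplitudes for a Goldstone boson or a current to scatter off a Goldstone boson into two Goldstone bosons grow more slowly than $s$, uniformly for $t$ near zero. This is Regge behavior with intercept below one, as in Refs. [6–8].

Leading-order amplitudes do not depend on the number of flavors, so we may introduce a third flavor $S$. Take the target $\pi=U\bar D$ and the currents $J_V^\mu=\bar S\gamma^\mu U$ and $J_A^\mu=\bar S\gamma^\mu\gamma_5U$. For momentum transfer with $q^+=q^0+q^3=0$ and transverse part $\mathbf q$, define
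$$
\psi^X_r(\mathbf q)=\frac{\langle r(p+q)|J_X^+(0)|\pi(p)\rangle}{2p^+},\qquad X=V,A . \tag{2.3}
$$
Here $r$ labels a meson and its light-front helicity. By boost invariance, $\psi_r^X$ depends only on $\mathbf q$. We treat $\psi^X$ as a vector with inner product $\langle\psi,\psi'\rangle=\sum_r\psi_r^*\psi'_r$.

The sum rules of Ref. [13] equate the commutator of two $+$ components, saturated with intermediate states, to a form factor. One ordering of the currents requires $UU\bar D\bar S$ states, which are exotic. The other ordering therefore gives
$$
\langle\psi^V(\mathbf k),\psi^V(\mathbf q)\rangle=\langle\psi^A(\mathbf k),\psi^A(\mathbf q)\rangle=F(t),\qquad
\langle\psi^V(\mathbf k),\psi^A(\mathbf q)\rangle=0, \tag{2.4}
$$
with $t=-(\mathbf q-\mathbf k)^2$. The last expression vanishes because parity forbids an axial form factor between two Goldstone bosons.

Equation (2.4) shows that $F(-\mathbf q^2)$ is a positive definite function. By Bochner's theorem there is a rotationally invariant probability measure $\mu$ on the transverse plane such that
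$$
F(-\mathbf q^2)=\int d\mu(\mathbf x)\,e^{i\mathbf q\cdot\mathbf x},\qquad \int d\mu\;\mathbf x^2=4F'(0). \tag{2.5}
$$
This is the familiar transverse charge density, which is positive here because the sea is suppressed at large $N$. Away from the origin, the Fourier transform of Eq. (2.1) gives the density in the form used by Miller, Strikman and Weiss [14]:
$$
\rho(x)=\frac1{2\pi}\sum_V\eta_VM_V^2K_0(M_Vx),\qquad x=|\mathbf x|>0 . \tag{2.6}
$$

We also need the size of this distribution. As a preliminary step, we bound it using the anomaly. Let $\pi'$ be the Goldstone boson created by $J_A$, with decay constant $\sqrt2v$. Consider a probe of momentum $q$, with $q^2=0$, that turns $\pi(p)$ into $\pi\,\pi'(k)$, and let $s=(p+q)^2$ and $t=(q-k)^2$. When the probe is $\pi'$, $J_A$ or $J_V$, the amplitudes are, respectively,
$$
\begin{aligned}
T(s,t)&=\frac1{2v^2}\left[s+t+\gamma'(s^2+t^2)+\gamma st+\dots\right],\\
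\langle\pi\pi'|J_A^\mu|\pi\rangle&=2G(s,t)\,p^\mu-2G(t,s)\,k^\mu+(\cdots)\,q^\mu,\\
\langle\pi\pi'|J_V^\mu|\pi\rangle&=H(s,t)\,\epsilon^{\mu\nu\rho\sigma}p_\nu q_\rho k_\sigma .
\end{aligned}\tag{2.7}
$$
Only one flavor ordering contributes. Charge conjugation reverses it and exchanges $p\leftrightarrow-k$. This is why $T$ is symmetric and the same function $G$ appears twice.

The Goldstone pole of the axial amplitude multiplies $q^\mu$. With a suitable phase for the current, current conservation gives $sG(s,t)+tG(t,s)=\sqrt2v\,T(s,t)$. Comparing the coefficients of $s$ and of $st$ determines $G(0,t)$ through first order, while the anomaly [15] fixes $H(0,0)$:
$$
\sqrt2v\,G(0,t)=1+\tfrac12\gamma t+\dots,\qquad |H(0,0)|=\frac{N}{6\sqrt2\pi^2v^3}. \tag{2.8}
$$

By assumption 3, $T$ obeys a once-subtracted dispersion relation at fixed $t$, while $G$ and $H$ need no subtraction. There are no poles in the exotic $u$ channel, and parity forbids Goldstone poles in the $s$ channel. Thus $\partial_sT(0,t)$ is the sum of the $s$-channel residues divided by $M_r^4$. Likewise, $G(0,t)$ and $H(0,t)$ are sums of residues divided by $M_r^2$.

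To factorize the residues, define $\psi^P_r(\mathbf q)=\sqrt2v\,\langle r|j(0)|\pi\rangle/M_r^2$ for massive $r$. Here $j$ is any local source whose matrix element at $q^2=0$ is the $\pi'\pi\to r$ amplitude. For massless $r$, set $\psi_r^P=0$. When $q^+=k^+=0$, the $+$ components of the last two lines of Eq. (2.7) are $2p^+G$ and $\pm p^+H\,(q_xk_y-q_yk_x)$. The three dispersion relations then read, up to constant phases,
$$
\begin{aligned}
\langle\psi^P(\mathbf k),\psi^P(\mathbf q)\rangle&\doteq1+\gamma t,\\
\langle\psi^P(\mathbf k),\psi^A(\mathbf q)\rangle&\doteq1+\tfrac12\gamma t,\\
\langle\psi^P(\mathbf k),\psi^V(\mathbf q)\rangle&\doteq\frac{2}{M_N^2}(q_xk_y-q_yk_x),
\end{aligned}\tag{2.9}
$$
where
$$
M_N=v\sqrt{24\pi^2/N}=2.19\sqrt{3/N}\ {\rm TeV}. \tag{2.10}
$$
The symbol $\doteq$ means equality of the constant terms and of the terms bilinear in $\mathbf q$ and $\mathbf k$. Off-shell corrections are proportional to $\mathbf q^2$ or $\mathbf k^2$, so they do not affect these terms.

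Now set $e_P=\partial\psi^P/\partial q_x$, $e_A=\partial\psi^A/\partial q_x$ and $e_V=\partial\psi^V/\partial q_y$, all at $\mathbf q=0$. Equation (2.4) says that $e_A$ and $e_V$ are orthogonal, each with squared norm $2F'(0)$. Equation (2.9) gives
$$
\|e_P\|^2=2\gamma,\qquad|\langle e_P,e_A\rangle|=\gamma,\qquad|\langle e_P,e_V\rangle|=2/M_N^2 .
$$
The last equality shows that $\gamma>0$. Bessel's inequality yields $4\gamma F'(0)\ge\gamma^2+4/M_N^4\ge4\gamma/M_N^2$, so
$$
F'(0)\ge1/M_N^2 . \tag{2.11}
$$
The right side is the slope known from the constituent quark loop [16]. It is 87% of the slope in the scaled model of Ref. [1].

The constant term in the first line of Eq. (2.9) is the Adler–Weisberger sum rule [17]. A vector boson contributes $a_V/4$ to it. A scalar whose $WW$ coupling is $\kappa$ times that of the standard Higgs boson contributes $\kappa^2$. Hence
$$
\xi\equiv\sum_V\frac{a_V}4\le1-\kappa^2 . \tag{2.12}
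$$
We give numbers for $\xi\le1$, which always holds, and for $\xi\le0.06$. The latter applies if the observed Higgs boson is such a scalar with $\kappa\ge0.97$. At leading order in $1/N$ that scalar would also have isovector partners.

Finally, each resonance contributes
$$
\hat W_V=\frac{M_W^4F_V^2}{v^2M_V^4} \tag{2.13}
$$
to the oblique parameter $W$ of Ref. [18], which we write as $\hat W$. Axial resonances also contribute positively, so $\sum_V\hat W_V\le\hat W$. For any weights $f_V$, Eq. (2.1) and the Cauchy–Schwarz inequality give
$$
\sum_V\frac{|\eta_Vf_V|}{M_V^2}\le\frac{\sqrt\xi}{M_W^2}\Big(\sum_V\hat W_Vf_V^2\Big)^{1/2}. \tag{2.14}
$$
The same use of positivity appears in Ref. [10]. It shows in particular that $\sum_V|\eta_V|/M_V^2$ converges.

## III. RESULTS

We first treat energies below the lightest resonance. By Eq. (2.6), the density falls at least as fast as $e^{-M_1x}$. Equation (2.5) therefore continues to $F(s)=\int d\mu\,I_0(x\sqrt s)$ for $0\le s<M_1^2$. The integrand is a power series in $x^2$ with positive coefficients, so it is convex and increasing in $x^2$. Jensen's inequality gives
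$$
F(s)\ge I_0\big(2\sqrt{sF'(0)}\big). \tag{3.1}
$$
Together with Eq. (2.11), this is our first result:
$$
\boxed{\;\frac{d\sigma(q\bar q'\to W_LZ_L)}{d\sigma_{\rm SM}(q\bar q'\to W_LZ_L)}\ \ge\ I_0^2\!\left(\frac{2\sqrt{\hat s}}{M_N}\right),\qquad \hat s<M_1^2 .\;} \tag{3.2}
$$
A distribution concentrated at one radius gives equality in Eq. (3.1), so no larger function follows from positivity and the slope alone. Values are listed in Table I. At 1 TeV the enhancement is at least 48% for $N=3$, and at least a factor of 2.69 for $N=8$. The form factor does not change the angular distribution. For events below $M_1$, Eq. (3.2) therefore bounds the longitudinal contribution to each bin of the transverse mass and rapidity difference distributions of Ref. [1].

In the notation of Ref. [5], the rate is at least that of a contact interaction with $a_q^{(3)}=g^2/M_N^2\simeq0.030\,N$ TeV$^{-2}$. Higher-dimension operators cannot reduce it. The 95% confidence level sensitivity projected in Ref. [5] for $3\times10^6$ pb$^{-1}$ is about $0.04$ TeV$^{-2}$. When $M_1$ lies above the energies used in that analysis, every $N\ge3$ is within this reach.

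We turn to the resonances themselves. Let
$$
h(z)=\tfrac12z^2K_2(z),
$$
which decreases from $h(0)=1$ to zero. Two integrations by parts give $M^2\int_b^\infty dx\,x(x^2-b^2)K_0(Mx)=2b^2K_2(Mb)$. With $(u)_+=\max(u,0)$, Eq. (2.6) then implies
$$
\int d\mu\,(x^2-b^2)_+=4\sum_V\frac{\eta_V}{M_V^2}\,h(M_Vb). \tag{3.3}
$$
Since $\mu$ is a probability measure, the left side is at least $4F'(0)-b^2$. Equations (2.11) and (2.14) now give our second result:
$$
\boxed{\;\sum_V\hat W_V\,h(M_Vb)^2\ \ge\ \frac{M_W^4}{\xi}\left(\frac1{M_N^2}-\frac{b^2}4\right)^2,\qquad0\le b<\frac2{M_N}.\;} \tag{3.4}
$$
At $b=0$, arbitrarily heavy states could satisfy this inequality. For $b>0$ their weight falls exponentially, so the inequality forces production at finite mass.

To convert Eq. (3.4) into a cross section, note that mixing with the $W$ gives $V^\pm$ a fermion coupling $g_f=g^2F_V/(2M_V)$, in the normalization of Ref. [3]. The quantity $L(M)=M^2\sigma(pp\to V^\pm)/g_f^2$ is proportional to the $q\bar q'$ luminosity $\tau\,d{\cal L}/d\tau$, which decreases with $M$. Each resonance is produced with cross section $4\hat W_VL(M_V)/v^2$.

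Choose an energy $E$. Let $\hat W_<$ and $\hat W_>$ be the sums of $\hat W_V$ over $M_V\le E$ and over $M_V>E$. The total production cross section for resonances with $M_V\le E$ obeys
$$
\sigma(E)\ge\frac{4L(E)}{v^2}\hat W_<\ge\frac{4L(E)}{v^2}\left[\frac{M_W^4}\xi\Big(\frac1{M_N^2}-\frac{b^2}4\Big)^2-\hat W_>\,h(Eb)^2\right]. \tag{3.5}
$$

The cross sections in Table 1 of Ref. [3] give $L(2.6\ {\rm TeV})\simeq4800$ fb TeV$^2$ and $L(4\ {\rm TeV})\simeq490$ fb TeV$^2$ at 13 TeV. The free-technifermion spectral function $N/(24\pi^2)$ would give $\hat W_>=M_W^4/(M_NE)^2$. Suppose, as an illustration, that $\hat W_>$ is at most four times this value. For $\xi\le0.06$ and $N\ge3$, the choice $b=0$ gives
$$
\sigma(2.6\ {\rm TeV})\ge8\,(N/3)^2\ {\rm fb}. \tag{3.6}
$$
For $\xi\le1$, the choice $Eb=2$ gives $\sigma(2.6\ {\rm TeV})\ge1$ fb for $N=8$ and $\sigma(4\ {\rm TeV})\ge0.01$ fb for $N=3$. In these two cases $b=0$ would give no bound.

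Equation (3.4) also limits the mass. Only states with $\eta_V\neq0$ enter its derivation, and for these $h(M_Vb)\le h(M_1b)$. Set $z=M_1b$ and
$$
D=\sqrt{\xi\hat W}\,M_N^2/M_W^2 .
$$
We obtain $Dh(z)\ge1-z^2M_N^2/(4M_1^2)$ for every $z\ge0$. No spectrum is allowed if $D<1$. Otherwise,
$$
\boxed{\;M_1\le\frac{z\,M_N}{2\sqrt{1-Dh(z)}}\qquad\text{for every } z \text{ with } Dh(z)<1.\;} \tag{3.7}
$$
An upper limit on $\hat W$ is usually read as a lower limit on a resonance mass. Here it also supplies an upper limit, with no further ultraviolet input. Table II shows the results for $\hat W\le10^{-3}$ and $\hat W\le10^{-4}$. These are the orders of magnitude reached at LEP [18] and at the LHC [19]. The experimental limits apply when the resonances lie above the energies used to extract them.

One might hope to evade Eq. (3.2) by adding a light resonance with negligible production, which lowers $M_1$. We now show that this does not remove the enhancement. Let $F_>$ be Eq. (2.1) with the terms $M_V\le E$ omitted. Take $0<s<E^2$ and any $c\ge2/M_N$, and define
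$$
\phi(x)=1+\frac{sx^2}4+\int_0^c\frac{s\,db}{2b}\,I_2(b\sqrt s)\,(x^2-b^2)_+ . \tag{3.8}
$$
By Taylor's formula, $\phi$ equals $I_0(x\sqrt s)$ for $x\le c$ and continues linearly in $x^2$ beyond $c$. It is convex and increasing in $x^2$. Jensen's inequality and Eq. (3.3) give
$$
I_0\!\left(\frac{2\sqrt s}{M_N}\right)\le1+\sum_V\frac{\eta_V}{M_V^2}\,\Theta_V,\qquad
\Theta_V=s+2s\int_0^c\frac{db}b\,I_2(b\sqrt s)\,h(M_Vb). \tag{3.9}
$$
For every resonance, $0\le\Theta_V\le C_<$, where $C_<$ is obtained by replacing $h$ with 1. For $M_V>E$, extending the integral to infinity turns $\Theta_V$ into $sM_V^2/(M_V^2-s)$, which reproduces the corresponding term of $F_>$. The piece added is at most $C_>$, its value at $M_V=E$. The integrals are
$$
C_<=\frac{2\sqrt s}{c}I_1(c\sqrt s),\qquad
C_>=\frac{sE^2c}{E^2-s}\Big[\sqrt s\,I_1(c\sqrt s)K_2(cE)+E\,I_2(c\sqrt s)K_1(cE)\Big].
$$
Applying Eq. (2.14) to the two groups of states, we find
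$$
F_>(s)\ge I_0\!\left(\frac{2\sqrt s}{M_N}\right)-\frac{\sqrt\xi}{M_W^2}\left(C_<\sqrt{\hat W_<}+C_>\sqrt{\hat W_>}\right). \tag{3.10}
$$
The first inequality in Eq. (3.5) bounds $\hat W_<$ in terms of $\sigma(E)$.

For example, take $N=3$, $E=2.6$ TeV, $c=2$ TeV$^{-1}$ and $\hat W\le10^{-4}$. Then
$$
F_>(1\ {\rm TeV}^2)\ge1.22-\sqrt\xi\left(0.046+0.44\sqrt{\sigma(E)/{\rm fb}}\right). \tag{3.11}
$$
With $\xi\le0.06$, either more than 1 fb of resonances is produced below 2.6 TeV, or the nonresonant amplitude at 1 TeV is enhanced by at least 10%. Since Eq. (2.11) only strengthens with $N$, the same alternative holds for all $N\ge3$.

Last, we determine how the mass limit depends on $D$ when $D$ is large. Equation (3.7) grows as $\frac12M_N\ln D$. We show that
$$
M_1\le\big(1+o(1)\big)\frac{M_N}{\pi}\ln D, \tag{3.12}
$$
and that the coefficient $1/\pi$ is optimal for positive densities. Define
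$$
B=M_1^2\sum_V\frac{|\eta_V|}{M_V^2},\qquad y=M_1\sqrt{F'(0)} .
$$
Equations (2.11) and (2.14) give $y\ge M_1/M_N$ and $B\le D(M_1/M_N)^2$. It therefore suffices to prove $\ln B\ge(\pi-o(1))\,y$ as $y\to\infty$.

Put $s=-M_1^2\sinh^2\theta$, with $\theta=\tau+i\varphi$ and $0\le\varphi<\pi/2$, and write $M_V=M_1\cosh\lambda$. Then
$$
|M_V^2-s|=M_1^2\,|\cosh(\lambda+\theta)\cosh(\lambda-\theta)|\ge M_V^2\cos^2\varphi .
$$
Since $|s|\le M_1^2\cosh^2\tau$, Eq. (2.1) implies $|F|\le1+B\cosh^2\tau\sec^2\varphi$. The function $Fe^{-\theta^2}$ is therefore analytic and bounded in any strip $0\le\varphi\le\varphi_1<\pi/2$. Its modulus is at most $e^{\varphi_1^2}(1+B\sec^2\varphi_1)$ on the upper edge. By Eq. (2.5), it is at most 1 on the lower edge. The three-lines theorem at $\theta=i\varphi$, combined with Eq. (3.1), gives
$$
\ln I_0(2y\sin\varphi)\le\frac{\varphi}{\varphi_1}\Big[\varphi_1^2+\ln\big(1+B\sec^2\varphi_1\big)\Big]. \tag{3.13}
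$$
Divide by $y$ and let $y\to\infty$. Then let $\varphi\to0$ and $\varphi_1\to\pi/2$. This yields $\liminf(\ln B)/y\ge\pi$ and proves Eq. (3.12). The argument also holds for a continuous spectral weight.

To see that $\pi$ cannot be increased, use units with $M_1=1$. Fix an integer $n\ge0$ and a nonzero smooth function $\chi\ge0$ supported in $[1,1+\epsilon]$. For $\nu\ge1$, consider the positive density
$$
\rho(x)=\frac{x^{2n}}{Z}\int dm\,\chi(m)\,K_{i\nu}(mx/2)^2, \tag{3.14}
$$
where $Z$ normalizes it. We use two standard integrals [20]:
$$
K_{i\nu}(u)^2=2\int_0^\infty d\lambda\,K_0(2u\cosh\lambda)\cos2\nu\lambda,
$$
$$
\int_0^\infty du\,u^{2n+1}K_{i\nu}(u)^2=\frac{2^{2n-1}(n!)^2\,|\Gamma(n+1+i\nu)|^2}{(2n+1)!}.
$$
The first turns the $m$ integral in Eq. (3.14) into $\int dM\,w(M)K_0(Mx)$, with
$$
w(M)=2\int_0^\infty d\lambda\,\frac{\cos2\nu\lambda}{\cosh\lambda}\,\chi\!\left(\frac M{\cosh\lambda}\right).
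$$
This function is smooth and vanishes for $M\le1$, and each of its derivatives is bounded uniformly in $\nu$. We absorb the factor $x^{2n}$ by integrating by parts with $x^2K_0(Mx)=(\partial_M^2+M^{-1}\partial_M)K_0(Mx)$. The density then has the form (2.6), with a continuous weight, and $B\le{\rm const}/Z$.

The second integral gives $Z\ge{\rm const}\times e^{-\pi\nu}$. The ratio of its values at $n+1$ and $n$ gives
$$
y^2=F'(0)\ge\frac{2n+2}{2n+3}\,\frac{\nu^2}{(1+\epsilon)^2}.
$$
Thus $\ln B\le\pi\nu+{\rm const}$, with constants independent of $\nu$. Letting $\nu\to\infty$, then $n\to\infty$ and $\epsilon\to0$, makes $(\ln B)/y$ approach $\pi$. Equality in Eq. (2.14) with $f_V=1$ is reached by choosing $a_V\propto|\eta_V|/M_V^2$. The coefficient in Eq. (3.12) therefore cannot be lowered using positivity, the slope and Eq. (2.12) alone. We do not claim that these examples arise from a gauge theory.

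## IV. CONCLUSIONS

The technirho signal of Ref. [1] was computed in a model scaled from QCD. Under the assumptions of Section II, a minimum signal survives for every spectrum and every $N$. Below the first resonance, the $W_LZ_L$ rate obeys Eq. (3.2). Light resonances can weaken this enhancement only to the extent that they are themselves produced, as Eq. (3.10) shows. The resonances have the minimum production cross section (3.5), and the lightest one obeys the mass limit (3.7).

These bounds complement precision constraints. Axial resonances can cancel the vector contribution to $\epsilon_3$, as they do in the degenerate BESS model [21]. They cannot cancel the signals found here, because they do not appear in $F$ and they add to $\hat W$.

Our results hold at leading order in $1/N$, and the corrections may be appreciable at $N=3$. The numbers are evaluations of the formulas above, with no simulation of events or detectors. They do not raise the existing mass limits on narrow benchmark resonances, nor do they establish a $5\sigma$ discovery for every spectrum. In particular, Eq. (3.5) does not fix branching fractions, and its value is small for $N=3$ and $\xi$ near one. The bounds instead specify the least that resonance searches and measurements of the $WZ$ tail must jointly exclude in order to rule out this class of theories.

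---

**TABLE I.** Minimum ratio of the $q\bar q'\to W_LZ_L$ rate to its standard model value, from Eq. (3.2), rounded down. Each entry applies when $M_1>\sqrt{\hat s}$.

| $N$ | $M_N$ [TeV] | $\sqrt{\hat s}=0.5$ TeV | 1.0 TeV | 1.5 TeV |
|---|---|---|---|---|
| 3 | 2.19 | 1.10 | 1.48 | 2.33 |
| 4 | 1.89 | 1.14 | 1.68 | 3.00 |
| 6 | 1.55 | 1.22 | 2.14 | 4.78 |
| 8 | 1.34 | 1.30 | 2.69 | 7.34 |

**TABLE II.** Upper limit on $M_1$ in TeV from Eq. (3.7), rounded up, for the stated limits on $\hat W$ and $\xi$. The value of $z$ used is in parentheses, and $M_W=80.4$ GeV. A dash means that $D<1$, so no spectrum is allowed.

| $N$ | $\hat W\le10^{-3}$, $\xi\le1$ | $\hat W\le10^{-4}$, $\xi\le1$ | $\hat W\le10^{-4}$, $\xi\le0.06$ |
|---|---|---|---|
| 3 | 9.3 (7) | 7.5 (6) | 4.7 (3) |
| 4 | 7.6 (7) | 6.0 (5) | 3.4 (2) |
| 6 | 5.8 (6) | 4.5 (4) | – |
| 8 | 4.7 (6) | 3.5 (4) | – |
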